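# Canonical non-perturbative twists of $N=4$ gauge theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Elliott and Yoo described the A- and B-twists of $N=4$ gauge theory on a proper surface as shifted symplectic derived stacks. Their definition does not single out a twist, and existence was established case by case. We construct a twisting functor for arbitrary $\mathbb Z$-graded twisting data, show that it preserves shifted symplectic structures, and prove a uniqueness theorem. We then classify the supercharges of the holomorphic twist that are compatible with the Elliott–Yoo grading, on any smooth surface and in any rank two background. One formula gives all their twists. The A- and B-twists are two special cases.

## 1. Introduction

### 1.1 Previous results

Let $G$ be a complex reductive group with a nondegenerate invariant form on $\mathfrak g$. For a smooth proper surface $X$, Elliott and Yoo [EY1] describe the holomorphic twist of $N=4$ gauge theory and obtain two further twists:
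$$\mathrm{EOM}_A(X)\simeq \mathrm{Higgs}_G(X)_{\rm dR},\qquad \mathrm{EOM}_B(X)\simeq T^*_{\rm form}[-1]\mathrm{Flat}_G(X).\tag{1.1}$$
These lie in a two-parameter family $\mathrm{Flat}^\lambda_G(X)_{\mu\text{-dR}}$, which is matched with supertranslations in [EY2]. To our knowledge these are the best non-perturbative results. Perturbatively, Costello [C] gave a general twisting procedure, all twists by supertranslations were computed in [ESW], and the $N=4$ twists were quantized in [EGW].

In [EY1, §2.2.3], a non-perturbative twist is the generic fibre of a deformation that has the expected tangent complexes along certain sections. The authors point out that it need not be unique. Indeed, for the A-supercharge, a point, $\mathrm{Bun}_G(X)_{\rm dR}$ and $\mathrm{Higgs}_G(X)_{\rm dR}$ all satisfy the conditions on sections (§5).

Elliott and Yoo construct canonical twists when the supercharge preserves the structure maps to and from $\mathrm{Bun}_G$, and for a de Rham deformation. The B-supercharge is not of this kind. They leave open a general existence theorem and a functor-of-points construction.

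### 1.2 New results

Let $\Theta=\mathbb A^1/\mathbb G_m$, with coordinate $t$ of weight $-1$, and let $\widehat\Theta$ be its completion at $t=0$. As explained in [EY1, §2.2.2], an action of $\mathbb C^\times\ltimes\Pi\mathbb C$ on a theory means an equivariant family over $\mathbb C[[t]]$. After regrading, this is a family over $\widehat\Theta$.

Accordingly, a **twisting datum** consists of a homogeneous stack $\mathcal Z\to\widehat\Theta$, a stack $\mathcal B$, and a map $\mathcal B\times B\mathbb G_m\to\mathcal Z$ over $\widehat\Theta$. Homogeneity is a gluing property, recalled in §2, that holds for Artin stacks and their formal completions. The fibre $M$ at $t=0$ is the regraded theory, and $\mathcal B$ parametrizes $\mathbb G_m$-fixed solutions. In [EY1], $\mathcal B=\mathrm{Bun}_G$.

**Theorem A (existence).** *Formula (3.1) defines a functor $\mathrm{Tw}_{\mathcal B}(\mathcal Z)$ of the twisting datum. It preserves finite limits and depends only on the formal completion of $\mathcal Z$ along $\mathcal B\times B\mathbb G_m$. Suppose that $\mathcal Z$ has a perfect relative cotangent complex. Then:*

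*(a) $\mathrm{Tw}_{\mathcal B}(\mathcal Z)$ is a stack with perfect cotangent complex. Its $\mathbb C$-points are the sections of $\mathcal Z\to\widehat\Theta$ that start on $\mathcal B$. Its tangent complexes are the perturbative twists.*

*(b) A relative closed $2$-form of degree $n$ on $\mathcal Z$ that is nondegenerate along $\mathcal B$ induces an $n$-shifted symplectic structure on $\mathrm{Tw}_{\mathcal B}(\mathcal Z)$.*

*(c) There is a stack $T\to\mathbb A^1$, trivial over $\mathbb G_m$ with fibre $\mathrm{Tw}_{\mathcal B}(\mathcal Z)$, and a formally étale map $M^\wedge_{\mathcal B}\to T_0$. Every $\mathbb C$-point of the twist lies on a section through $\mathcal B$, along which the relative tangent complex is the perturbative twisting family.*

Part (c) gives the conditions on sections required in [EY1]. We do not impose flatness over $\mathbb A^1$.

Now suppose that $\mathcal Z$ is defined over all of $\Theta$, with generic fibre $\mathcal Z_1$. Let $\mathcal Z^+$ be the stack of *flow lines*, that is, of sections $\Theta\to\mathcal Z$ whose value at $t=0$ is lifted to $\mathcal B$. Call $\mathcal Z$ **contracting** if evaluation at $t=1$ and Taylor expansion at $t=0$,
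$$\mathcal Z_1\longleftarrow\mathcal Z^+\longrightarrow \mathrm{Tw}_{\mathcal B}(\mathcal Z),$$
are equivalences on reduced test schemes. The tameness condition below is defined in §3. It holds whenever the relative cotangent complex is perfect.

**Theorem B (uniqueness).** *For every tame family $\mathcal Z\to\Theta$ there is a canonical formally étale map*
$$(\mathcal Z_1)^\wedge_{\mathcal Z^+}\longrightarrow \mathrm{Tw}_{\mathcal B}(\mathcal Z),$$
*which is Taylor expansion on reduced points and is compatible with closed forms. If $\mathcal Z$ is contracting, then $\mathcal Z_1\simeq \mathrm{Tw}_{\mathcal B}(\mathcal Z)$. Hence any two tame contracting families with the same completion along $\mathcal B\times B\mathbb G_m$ have canonically equivalent generic fibres.*

We apply this to gauge theory. Let $X$ be a smooth connected surface, not necessarily proper, and let $L$ be a rank two vector bundle on it. Put
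$$\ell=K_X\otimes\Lambda^2L,\qquad \mathcal A=\Lambda^\bullet L^\vee\otimes(\mathcal O_X\oplus\ell[1]).$$
Here $L^\vee$ has degree $1$ and weight $1$, and $\ell[1]$ has degree $-1$ and weight $-2$. Let $Y$ be the superspace over $X$ with functions $\mathcal A$ (see §4.2). The regraded holomorphic twist is
$$M=\mathrm{Bun}_G(Y)^\wedge_{\mathrm{Bun}_G(X)}.$$
For $L=T_X$ we have $\mathcal A=\Omega_X^\bullet[\varepsilon]$, and $M$ is the theory of [EY1, §4.2] and [EY2], with their grading. General $L$ gives the backgrounds of [C, §17].

A **supercharge** is a $\mathbb C[t]$-linear derivation $Q$ of $\mathcal A[t]$, of degree $1$ and weight $0$, with $Q^2=0$ and $Q\equiv0 \bmod t$. It defines a twisting datum on $M$ with $\mathcal B=\mathrm{Bun}_G(X)$. Let $\mathrm{EOM}_Q(X)$ be its twist.

**Theorem C (all twists).**

*(a) Supercharges correspond bijectively to triples consisting of a Lie algebroid structure on $L$, a flat $L$-connection $\nabla$ on $\ell$, and a map of $L$-modules $\mu:\ell\to\mathcal O_X$.*

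*(b) Let $X/L$ be the quotient by the formal groupoid of $L$. Let $Z\subset X/L$ be the derived zero locus of $\mu$, and put $\mathrm{Flat}^L_G(X)=\mathrm{Bun}_G(X/L)$. Then*
$$\boxed{\ \mathrm{EOM}_Q(X)\simeq \mathrm{Bun}_G(Z)^\wedge_{\mathrm{Flat}_G^L(X)}.\ }$$
*This is the generic fibre of a tame contracting family, and it satisfies étale descent in $X$. If $\mu$ vanishes nowhere, it is $\mathrm{Flat}^L_G(X)_{\rm dR}$.*

*(c) Suppose that $X$ is proper and that $Q$ is volume-preserving, meaning that $\nabla$ is the canonical connection (4.1). Then $\mathrm{EOM}_Q(X)$ is $(-1)$-shifted symplectic. If $\mu=0$, it is symplectically equivalent to $T^*_{\rm form}[-1]\mathrm{Flat}^L_G(X)$.*

Thus (1.1) becomes the computed value of a canonical construction. The same construction handles non-proper surfaces and new supercharges, such as the logarithmic ones in §5.

We take the holomorphic twist as input, as [EY1] does on a general surface. We do not treat twists that are only $\mathbb Z/2$-graded, and we do not construct Poisson structures for non-proper $X$.

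The construction is a nonlinear version of Costello's Tate construction [C]. We also use Simpson's Rees construction [S], Halpern-Leistner's stacks of maps from $\Theta$ [HL], and the principle that equivariant formal objects algebraize [HLP].

## 2. Preliminaries

### 2.1 Conventions

Algebras are connective cdgas over $\mathbb C$, and all constructions are derived. An algebra is *bounded* if it has finitely many nonzero cohomology groups. It is *coherent* if $H^0$ is finitely generated and the total cohomology is a finite $H^0$-module. Coherent modules are defined likewise. As in [GR], we test moduli problems on coherent algebras. The twist is a functor on these, and equivalences involving it are equivalences of such functors.

Write $\bar S=H^0(S)_{\rm red}$. The formal completion along a map $T\to T'$ is
$$(T')^\wedge_T(S)=T'(S)\times_{T'(\bar S)}T(\bar S).$$
The map is *formally étale* if $T\simeq (T')^\wedge_T$. A formally étale map that is an equivalence on reduced algebras is an equivalence.

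A functor $T$ is *infinitesimally cohesive* if it preserves the fibre products $S\times_{S\oplus N[1]}S$ defining square-zero extensions by connective coherent modules. A *symplectic structure* is a closed $2$-form whose underlying form is given by a nondegenerate section of $\Lambda^2\mathbb L[n]$. See [CS] for this theory without an Artin hypothesis.

A *nil-surjection* is a map that is surjective on $H^0$ with nilpotent kernel. A functor is *homogeneous* if it preserves $A\times_CB$ whenever $B\to C$ is a nil-surjection. Artin stacks are homogeneous [GR, Ch. 1, §7]. So are de Rham stacks, limits of homogeneous stacks, and mapping stacks into homogeneous stacks. A *family* is a homogeneous stack over $\Theta$; it may be supported over $\widehat\Theta$.

A *graded algebra* is a $\mathbb C[t]$-algebra with a weight grading in which $t$ has weight $-1$. Modules over it are graded, and limits are taken weight by weight. For a family $\mathcal Z$, put
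$$\mathcal Z(R)=\mathrm{Map}_\Theta(\operatorname{Spec}R/\mathbb G_m,\mathcal Z).$$
This is a homogeneous functor of $R$, and $\mathcal Z(S[t^{\pm1}])=\mathcal Z_1(S)$.

Let $F$ be a homogeneous functor on graded algebras. For $x\in F(R)$ and a connective module $J$, let $\mathrm{Der}_x(J)$ be the fibre of $F(R\oplus J)\to F(R)$ at $x$. If $J$ is a module over an $R$-algebra $R'$, then $R\oplus J=R\times_{R'}(R'\oplus J)$. Therefore
$$\mathrm{Der}_x(J)\simeq \mathrm{Der}_{x|_{R'}}(J).\tag{2.1}$$

### 2.2 A criterion for formal étaleness

**Lemma 1.** *Let $T\to T'$ be a map of infinitesimally cohesive functors. Suppose that*
$$T(S\oplus N)\simeq T(S)\times_{T'(S)}T'(S\oplus N)$$
*for all coherent $S$ and all connective coherent $\bar S$-modules $N$. Then the map is formally étale.*

*Proof.* Use the Postnikov tower, and filter each cohomology group by powers of the nilradical. This writes $S\to\bar S$ as a finite composite of square-zero extensions $S_{i+1}\to S_i$ by connective coherent $\bar S$-modules $N_i$.

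By hypothesis, the diagram $T(S_i)\to T(S_i\oplus N_i[1])\leftarrow T(S_i)$ is the base change of the same diagram for $T'$ along $T(S_i)\to T'(S_i)$. So $T(S_{i+1})\simeq T(S_i)\times_{T'(S_i)}T'(S_{i+1})$. Conclude by induction. ∎

### 2.3 Completeness

Let $\mathcal R$ be the category of coherent graded algebras whose weights are bounded above. We will use *graded Nakayama*: if the weights of $E$ are bounded above and $E/t=0$, then $E=0$.

**Lemma 2.** *Let $R\in\mathcal R$.*

*(a) Every almost perfect $R$-module $E$ satisfies $E\simeq\lim_kE/t^k$.*

*(b) If $(E_k)$ is a compatible system of perfect $R/t^k$-modules, then $E=\lim_k E_k$ is perfect and $E/t^k\simeq E_k$.*

*Proof.* (a) Each $H^j(E)$ is finite over $H^0(R)$, so its weights are bounded above. In a fixed degree and weight, the cohomology of the tower $\cdots\xrightarrow{t}E\xrightarrow{t}E$ is therefore eventually zero. So its limit vanishes. That limit is the fibre of $E\to\lim E/t^k$.

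(b) Let $w$ bound the weights of $E_1$. The fibre of $E_{k+1}\to E_k$ has weights at most $w-k$, so the tower stabilizes in each weight. For $j\ge k$, the maps $E\to E_j$ and $E_j\otimes_RR/t^k\to E_k$ are equivalences in weights greater than $w-j$. Hence $E/t^k\simeq E_k$, and $E$ has weights at most $w$.

It remains to show that a module $E$ with weights bounded above and $E/t$ perfect is perfect. Let $E/t$ have Tor-amplitude in $[a,b]$. Each weight piece of $E$ is a finite extension of weight pieces of $E/t$. So $E$ lies in degrees at most $b$, and $H^b(E)\to H^b(E/t)$ is onto.

If $a<b$, lift generators to a map $F[-b]\to E$ with $F$ finite free. Modulo $t$, its cone has Tor-amplitude in $[a,b-1]$. By induction and a shift, we may assume that $E/t$ is a summand of some $F/t$.

The corresponding idempotent lifts to $F$, because the weight zero part of $t\,H^0\mathrm{End}(F)$ is a nilpotent ideal. We obtain a finite projective module $P$ and a map $P\to E$ that is an equivalence modulo $t$. Graded Nakayama finishes the proof. ∎

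### 2.4 Thickening the generic point of $\Theta$

For a coherent algebra $S$, define the bounded graded algebra
$$S^\sharp=\bar S[t]\times_{\bar S[t^{\pm1}]}S[t^{\pm1}].$$
It describes $\Theta\times\operatorname{Spec}\bar S$ with its generic fibre thickened to $\operatorname{Spec}S$. It is usually not coherent. For a homogeneous functor $F$ and a bounded graded algebra $A$, put
$$F^{\rm fin}(A)=\operatorname*{colim}_{R\to A,\ R\text{ coherent}}F(R),\qquad F^\sharp(S)=F^{\rm fin}(S^\sharp).$$

By the Hilbert basis theorem ([Lu, 7.2.4.31], applied with homogeneous generators), the $n$-truncated graded algebras form the ind-completion of the coherent $n$-truncated ones. If $A$ is $n$-truncated, then truncation shows that the $n$-truncated $R$ are cofinal in the colimit. Consequently the colimit is filtered, $A=\operatorname{colim}R$, and $F^{\rm fin}$ commutes with filtered colimits of uniformly bounded algebras.

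Call a coherent $R\to S^\sharp$ a *model* if $R\to\bar S[t]$ is a nil-surjection. Models are cofinal. To see this, start with any $R$ and adjoin finitely many variables to make $H^0(R)\to\bar S[t]$ onto. The kernel has finitely many homogeneous generators, and their images in $H^0(S^\sharp)$ are nilpotent. Attach cells killing suitable powers of these generators, and truncate.

Every model lies in $\mathcal R$, since its cohomology has a finite filtration by finite graded $\bar S[t]$-modules. So $F^\sharp(S)$ may be computed using models, or using $\mathcal R$.

**Lemma 3.** *Let $F$ be homogeneous.*

*(a) $F^\sharp$ is infinitesimally cohesive, and $F^\sharp(S)=F(S[t])$ for reduced $S$.*

*(b) Let $N$ be a connective coherent $S$-module. The fibre of $F^\sharp(S\oplus N)\to F^\sharp(S)$ at $x$ is*
$$\operatorname*{colim}_R\ \operatorname*{colim}_{J\to N[t^{\pm1}]}\mathrm{Der}_{x_R}(J).$$
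*Here $R$ runs over the models under a fixed model on which $x$ is represented, and $J$ runs over connective coherent $R$-modules.*

*(c) If $N$ is an $\bar S$-module, this fibre is $\operatorname{colim}_a\mathrm{Der}_{\bar x}(t^{-a}N[t])$, where $\bar x\in F(\bar S[t])$ is the image of $x$.*

*Proof.* For reduced $S$, the algebra $S^\sharp=S[t]$ is coherent. This gives the second claim in (a).

Let $S'$ be a square-zero extension of $S$ by $N$, and put $I=N[t^{\pm1}]$. Then
$$S'^\sharp=S^\sharp\times_{S^\sharp\oplus I[1]}S^\sharp$$
is the square-zero extension defined by a $\mathbb C[t]$-linear derivation $\delta$. Its defining square is the filtered colimit, over models $R$, of the squares defined by $(R,I,\delta|_R)$.

Fix $R$, and write $I$ as a filtered colimit of uniformly bounded connective coherent $R$-modules $J$. Since $\mathbb L_{R/\mathbb C[t]}$ is almost perfect, $\delta|_R$ factors through some $J[1]$. Thus the square for $(R,I,\delta|_R)$ is a filtered colimit of squares of the same kind with coherent entries. The functor $F$ takes these to cartesian squares, and $F^{\rm fin}$ commutes with both colimits. This proves (a).

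The same two approximations, applied to $(S\oplus N)^\sharp=S^\sharp\oplus I$, give (b). For (c), take $J=t^{-a}N[t]$, which is coherent over every model, and apply (2.1). ∎

## 3. The twisting functor

For a family $\mathcal Z$, put $\widehat{\mathcal Z}(R)=\lim_k\mathcal Z(R/t^k)$. This functor is homogeneous. Define
$$\mathrm{Tw}_{\mathcal B}(\mathcal Z)(S)=\Big(\operatorname*{colim}_{R\to S^\sharp}\ \lim_k\mathcal Z(R/t^k)\Big)\times_{\mathcal Z(\bar S[t]/t)}\mathcal B(\bar S).\tag{3.1}$$
The term in parentheses is $\widehat{\mathcal Z}^\sharp(S)$, and the projection to it is formally étale.

The order of the operations matters. Completing $S^\sharp$ itself would give $\bar S[t]$ and lose the thickening. The linear prototype of (3.1) is $V((t))^{\mathbb G_m}=\operatorname{colim}_a(t^{-a}V[[t]])^{\mathbb G_m}$.

### 3.1 Proof of Theorem B

Call $\mathcal Z$ **tame** if the maps
$$\mathrm{Der}_x(J)\to\lim_k\mathrm{Der}_x(J/t^k),\qquad \operatorname*{colim}_a\mathrm{Der}_x(t^{-a}J)\to\mathrm{Der}_x(J[t^{-1}])\tag{3.2}$$
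are equivalences for every reduced coherent $S$, every $x\in\mathcal Z(S[t])$, and every connective coherent $S[t]$-module $J$. Here $t^{-a}J$ denotes a weight shift of $J$. If the relative cotangent complex is perfect, then $\mathrm{Der}_x=\mathrm{Map}(x^*\mathbb L,-)$, so $\mathcal Z$ is tame.

Consider the natural maps
$$\mathcal Z(S^\sharp)\longleftarrow\mathcal Z^\sharp(S)\longrightarrow\widehat{\mathcal Z}^\sharp(S).\tag{3.3}$$
All three functors of $S$ are infinitesimally cohesive. Let $N$ be a connective coherent $\bar S$-module. By Lemma 3 and (2.1), their fibres for $S\oplus N\to S$ are
$$\mathrm{Der}_{\bar x}(N[t^{\pm1}])\longleftarrow \operatorname*{colim}_a\mathrm{Der}_{\bar x}(t^{-a}N[t])\longrightarrow\operatorname*{colim}_a\lim_k\mathrm{Der}_{\bar x}(t^{-a}N[t]/t^k).$$
Both arrows are equivalences by tameness. By Lemma 1, both maps in (3.3) are formally étale. The left one is the identity for reduced $S$, so it is an equivalence.

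Homogeneity gives
$$\mathcal Z(S^\sharp)=\mathcal Z(\bar S[t])\times_{\mathcal Z_1(\bar S)}\mathcal Z_1(S).$$
Now take the fibre product of (3.3) with $\mathcal B(\bar S)$ over $\mathcal Z(\bar S[t]/t)$. The result is the required formally étale map $(\mathcal Z_1)^\wedge_{\mathcal Z^+}\to\mathrm{Tw}_{\mathcal B}(\mathcal Z)$.

If $\mathcal Z$ is contracting, the source is $\mathcal Z_1$ and the map is an equivalence on reduced algebras. It is therefore an equivalence. Compatibility with forms is checked in the proof of Theorem A(b). ∎

### 3.2 Proof of Theorem A

Formula (3.1) uses only limits and filtered colimits, so it preserves finite limits.

Let $\mathcal Z'$ be the completion of $\mathcal Z$ along $\mathcal B\times B\mathbb G_m$. For a model $R$, the reduction of $R/t^k$ is $\bar S$. Hence
$$\mathcal Z'(R/t^k)=\mathcal Z(R/t^k)\times_{\mathcal Z(\bar S[t]/t)}\mathcal Z'(\bar S[t]/t).$$
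Substituting in (3.1) gives $\mathrm{Tw}_{\mathcal B}(\mathcal Z')=\mathrm{Tw}_{\mathcal B}(\mathcal Z)$.

**(a)** Let $R\in\mathcal R$ and $x=(x_k)\in\widehat{\mathcal Z}(R)$. By Lemma 2,
$$\mathbb L_x=\lim_kx_k^*\mathbb L_{\mathcal Z/\Theta}$$
is a perfect $R$-module, and its formation commutes with base change in $\mathcal R$. For coherent $J$, Lemma 2(a) gives
$$\mathrm{Der}_x(J)=\lim_k\mathrm{Map}(\mathbb L_x,J/t^k)=\mathrm{Map}(\mathbb L_x,J).$$

Suppose that $x$ represents an $S$-point of the twist. By Lemma 3(b) and perfectness, the space of lifts of this point to $S\oplus N$ is
$$\mathrm{Map}_R(\mathbb L_x,N[t^{\pm1}])=\mathrm{Map}_S(\mathbb L_x\otimes_RS,N),$$
where $R\to S$ sets $t=1$. So the twist has the perfect cotangent complex $\mathbb L_x\otimes_RS$, compatibly with base change. It is infinitesimally cohesive by Lemma 3(a).

On reduced algebras, (3.1) is a limit of étale sheaves. For general $S$, base change an étale cover along the tower in the proof of Lemma 1. Descent passes up the tower, by infinitesimal cohesiveness and descent for the spaces $\mathrm{Map}(\mathbb L,N_i[1])$. Thus the twist is a stack.

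For $S=\mathbb C$ we have $S^\sharp=\mathbb C[t]$, which gives the description of points. The perfect graded $\mathbb C[t]$-module $\mathbb L_x^\vee$ can be written as
$$(V[t],\ d+tQ_1+t^2Q_2+\cdots),\tag{3.4}$$
where $(V,d)$ is the tangent complex of $M$ at $x(0)$. This is the perturbative twisting family. The tangent complex of the twist is its value at $t=1$.

**(b)** Let $\omega$ be the relative closed form, and let $x\in\widehat{\mathcal Z}(R)$ with $R\in\mathcal R$. Pulling back gives compatible weight zero closed forms on the algebras $R/t^k$, relative to $\mathbb C[t]/t^k$.

The corresponding modules of $p$-forms are $(\Lambda^p\mathbb L_{R/\mathbb C[t]})/t^k$, and $\Lambda^p\mathbb L_{R/\mathbb C[t]}$ is almost perfect. By Lemma 2(a), the complex of relative closed forms on $R$ is the limit of those on the $R/t^k$. We obtain a closed form $x^*\omega$ on $R$ relative to $\mathbb C[t]$.

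Restrict it along $R\to S[t^{\pm1}]$ and set $t=1$. This is natural in $R$, $x$ and $S$, so it defines a closed form on the twist. If $x$ comes from $\mathcal Z(R)$, the result is the pullback of $\omega|_{\mathcal Z_1}$. This is the compatibility claimed in Theorem B.

The same limit argument applied to the underlying $2$-form gives a map $\mathbb L_x^\vee\to\mathbb L_x[n]$. Its base change to $S$ is the pairing on the twist. Take $R$ to be a model. The cone of this map is perfect and vanishes over $\bar S=(R/t)_{\rm red}$, by nondegeneracy along $\mathcal B$. So it vanishes modulo $t$, and then it vanishes by graded Nakayama.

**(c)** Let $m:\mathbb A^1\times\widehat\Theta\to\widehat\Theta$ be the map $(s,t)\mapsto st$. Regard $m^*\mathcal Z$ as a family through the second projection, and put
$$T=\mathrm{Tw}_{\mathbb A^1\times\mathcal B}(m^*\mathcal Z).$$
The weight zero part of $S^\sharp$ is $S$, so $\mathrm{Tw}_{\mathbb A^1}(\mathbb A^1\times\widehat\Theta)=\mathbb A^1$. The same holds for $\mathbb G_m$ and for a point. We obtain a map $T\to\mathbb A^1$. Since twisting preserves finite limits, its restrictions to $\mathbb G_m$ and to $0$ can be computed before twisting.

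Over $\mathbb G_m$, the map $m$ is isomorphic to the projection. So $T|_{\mathbb G_m}=\mathbb G_m\times\mathrm{Tw}_{\mathcal B}(\mathcal Z)$.

At $s=0$ we obtain the twist of the family $(M\times\mathbb A^1)/\mathbb G_m$. Theorem B, restricted to the constant flow lines, gives the formally étale map $M^\wedge_{\mathcal B}\to T_0$.

Finally, a point $x(t)$ of the twist extends to the $\mathbb C[s]$-point $x(st)$ of $T$. At $s=0$ this is the constant flow line at $x(0)$. By (a), the relative tangent complex along it is (3.4), with $s$ in place of $t$. ∎

## 4. Proof of Theorem C

### 4.1 Classification

Write $Q=\sum_{k\ge1}t^kQ_k$, where $Q_k$ has degree $1$ and weight $k$. The summand $\Lambda^pL^\vee$ has (degree, weight) equal to $(p,p)$. The summand $\Lambda^pL^\vee\otimes\ell$ has $(p-1,p-2)$. So the only possible components on generators are
$$Q_1:\ \mathcal O\to L^\vee,\quad L^\vee\to\Lambda^2L^\vee,\quad \ell\to L^\vee\otimes\ell,\qquad\qquad Q_2:\ \ell\to\mathcal O.$$

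Since $Q_2$ kills functions, it is contraction with a linear map $\mu$, and $Q_2^2=0$. The equation $Q^2=0$ becomes $Q_1^2=0$ and $[Q_1,Q_2]=0$.

By Vaintrob's correspondence [V], the first equation says that $Q_1$ is the Chevalley–Eilenberg differential of a Lie algebroid $L$ with a flat connection $\nabla$ on $\ell$. The second says that $\mu$ is a map of $L$-modules. This proves (a).

Let $\rho:L\to T_X$ be the anchor. The canonical flat connection on $\ell=K_X\otimes\Lambda^2L$, due to Evens, Lu and Weinstein [ELW], is
$$\nabla_a(\nu\otimes\xi)=\mathrm{Lie}_{\rho(a)}\nu\otimes\xi+\nu\otimes[a,\xi].\tag{4.1}$$

### 4.2 The twisting datum

We use the following standard facts (see [S] and [GR, Ch. 8]). A locally free Lie algebroid $L$ integrates to a formal groupoid, and the ideal of the unit section has associated graded algebra $\mathrm{Sym}\,L^\vee$. Over a classical base, bundles on the quotient are bundles with flat $L$-connection. Their cohomology is computed by the Chevalley–Eilenberg complex.

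Multiply the anchor and bracket of $L$ by $t$. This gives an equivariant Lie algebroid $tL$ on $X\times\mathbb A^1$. Let $\mathcal W\to\Theta$ be the quotient by its formal groupoid and by $\mathbb G_m$.

The connection $t\nabla$ makes $\ell$ a line bundle on $\mathcal W$, and $t^2\mu:\ell\to\mathcal O_{\mathcal W}$ preserves weights. Let $i:\mathcal Y\to\mathcal W$ be its derived zero locus. The Chevalley–Eilenberg complex of $i_*\mathcal O_{\mathcal Y}=[\ell\to\mathcal O]$ is exactly $(\mathcal A[t],Q)$.

The generic fibre of $\mathcal Y$ is $Z$. Its special fibre is the superspace
$$Y=B_X\widehat L\times_X\operatorname{Spec}_X(\mathcal O\oplus\ell[1]),$$
where $\widehat L$ is the additive formal group of $L$. Put
$$\mathcal N=\mathrm{Map}_\Theta(\mathcal W,BG\times\Theta),\qquad \mathcal Z=\mathrm{Map}_\Theta(\mathcal Y,BG\times\Theta),\qquad\mathcal B=\mathrm{Bun}_G(X).$$
Pullback along $Y\to B_X\widehat L\to X$ gives maps $\mathcal B\times B\mathbb G_m\to\mathcal N\to\mathcal Z$.

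The twisting datum of $Q$ is the completion of $\mathcal Z$ along $\mathcal B\times B\mathbb G_m$. By Theorem A, $\mathrm{EOM}_Q(X)=\mathrm{Tw}_{\mathcal B}(\mathcal Z)$.

Write $\mathcal W_R$ and $\mathcal Y_R$ for the base changes to $\operatorname{Spec}R/\mathbb G_m$.

**Lemma 4.** *Let $R$ be a graded algebra and $E\in\mathrm{QCoh}(\mathcal W_R)$. Then $R\Gamma(\mathcal W_R,E)$ has a natural finite filtration whose graded pieces are the weight zero parts of*
$$R\Gamma(X\times\operatorname{Spec}R,\ E|_{X\times \operatorname{Spec}R}\otimes\Lambda^pL^\vee)[-p],\qquad p=0,1,2.$$

*Proof.* Compute sections as a totalization over the nerve of the formal groupoid. Filter each term by powers of the ideal of the unit section. The simplicial maps preserve these filtrations. The filtrations are complete, and so is the filtration on the totalization.

The $p$-th graded piece is obtained by tensoring the restriction of $E$ with the cosimplicial bundle $[n]\mapsto\mathrm{Sym}^p((L^\vee)^{\oplus n})$ and taking sections. The normalized complex of this bundle is bounded. By Dold–Kan, it is quasi-isomorphic to $\mathrm{Sym}^p(L^\vee[-1])=\Lambda^pL^\vee[-p]$. This vanishes for $p>2$, so the filtration is finite. Finally, take $\mathbb G_m$-invariants. ∎

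### 4.3 Computation of the twist

**Step 1: $\mathcal Z$ is tame.** At a bundle $P\in\mathcal Z(S[t])$, the space $\mathrm{Der}_P(J)$ underlies the complex $R\Gamma(\mathcal W_{S[t]},i_*\mathfrak g_P\otimes J)[1]$. By Lemma 4, this is a finite extension of weight zero parts of complexes
$$R\Gamma(X\times\operatorname{Spec}S[t],F\otimes J),$$
with $F$ perfect and independent of $J$.

These commute with colimits in $J$, which gives the second equivalence in (3.2). For coherent $J$, a finite affine cover of $X$ shows that $F\otimes t^kJ$ has only negative weights when $k\gg0$. This gives the first equivalence.

**Step 2: flow lines of $\mathcal N$.** Let $S$ be reduced and let $P_0$ be a $G$-bundle on $X_S$. For $R=S[t]$ or $R=S[t]/t^k$, let $\mathcal N_{P_0}(R)$ and $\mathcal Z_{P_0}(R)$ be the fibres over $P_0$ of reduction modulo $t$.

Let $E$ be a graded vector bundle on $X\times\operatorname{Spec}R$ such that $E/t$ has weight zero. Then $E$ has no positive weights, and its weight zero part maps isomorphically to $E/t$. By graded Nakayama, $E$ is canonically pulled back from $X_S$. This identification respects tensor products, so the same statement holds for $G$-bundles.

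A point of $\mathcal N_{P_0}(R)$ is therefore a flat $tL$-connection of weight zero on the pullback of $P_0$. In a local trivialization of $P_0$, it is $t\,d_L+a$, where $a$ is a weight zero section of $L^\vee\otimes\mathfrak g\otimes R$. Since $L^\vee$ has weight one, $a$ is $t$ times a section independent of $t$.

So the connection is $tD$ for an $L$-connection $D$ on $P_0$, and its curvature is $t^2F_D$. For $R=S[t]$, and for $R=S[t]/t^k$ with $k\ge3$, we conclude that
$$\mathcal N_{P_0}(R)=\{\text{flat }L\text{-connections on }P_0\}.\tag{4.2}$$

**Step 3: $\mathcal N$ and $\mathcal Z$ have the same formal flow lines.** We claim that
$$\mathcal N_{P_0}(S[t]/t^k)\simeq\mathcal Z_{P_0}(S[t]/t^k)\quad\text{for all }k\ge1.\tag{4.3}$$
Both sides are contractible for $k=1$. The map $S[t]/t^{k+1}\to S[t]/t^k$ is a square-zero extension by $t^kS$. By (2.1) and the induction step of Lemma 1, it suffices to compare the deformation complexes at $P_0$ with coefficients in $t^kS$.

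The fibre of $\mathcal O_{\mathcal W}\to i_*\mathcal O_{\mathcal Y}$ is $\ell$. So the fibre of the map of deformation complexes is a shift of
$$R\Gamma(\mathcal W_{S[t]/t},\ \mathfrak g_{P_0}\otimes\ell\otimes t^kS).$$
By Lemma 4, its graded pieces are the weight zero parts of complexes of pure weight $p-2-k$, with $p\le2$. This weight is negative, so the fibre vanishes. This proves (4.3).

**Step 4: conclusion.** On reduced algebras, $D\mapsto tD$ defines a map $\mathrm{Flat}_G^L(X)\to\mathcal Z^+$. Its composite with evaluation at $t=1$ is restriction of bundles to $Z$. By Step 1 and Theorem B, we obtain formally étale maps
$$\mathrm{Bun}_G(Z)^\wedge_{\mathrm{Flat}^L_G(X)}\longrightarrow(\mathcal Z_1)^\wedge_{\mathcal Z^+}\longrightarrow\mathrm{Tw}_{\mathcal B}(\mathcal Z).$$
By (4.2) and (4.3), the composite is an equivalence on reduced algebras. Hence it is an equivalence.

The family $\mathcal Z^\wedge_{\mathcal N}$ has this stack as its generic fibre. It is formally étale over $\mathcal Z$, so it is tame and has the same completion along $\mathcal B\times B\mathbb G_m$. Its reduced flow lines are those of $\mathcal N$. By (4.2) and (4.3), it is contracting.

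Bundles on $X/L$ and on $Z$ satisfy étale descent in $X$, and formal completion commutes with limits. This gives descent for $\mathrm{EOM}_Q$.

If $\mu$ vanishes nowhere, then $Z$ is empty and $\mathrm{Bun}_G(Z)$ is a point. The formula then gives $\mathrm{Flat}^L_G(X)_{\rm dR}$. This proves (b).

### 4.4 The symplectic structure

Assume that $X$ is proper and that $\nabla$ is given by (4.1). We use the transgression step of the AKSZ construction ([PTVV, §2.1]; see [CHS, CS] for the relative version), in the following form.

> Suppose that, after every affine base change, pushforward along $\mathcal Y\to\Theta$ preserves colimits and perfect complexes. Then $\mathcal Z$ has the perfect relative tangent complex $R\Gamma(\mathcal Y,\mathfrak g_P)[1]$. A map $\int$ from the pushforward of $\mathcal O_{\mathcal Y}$ to $\mathcal O_\Theta[-3]$ induces a relative closed $2$-form of degree $-1$ on $\mathcal Z$, with underlying pairing $\int\langle-,-\rangle$.

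The hypothesis follows from Lemma 4 and properness, because $i_*$ preserves colimits and perfect complexes. Affine base changes are covered, locally, by the graded algebras $S[u^{\pm1}]$ with $u$ of weight $-1$.

We construct $\int$ as one does for an anticanonical divisor. Over $\mathbb A^1$, the cohomology of $\ell$ on $\mathcal W$ is the hypercohomology of
$$\ell[t]\longrightarrow(L\otimes K_X)[t]\longrightarrow K_X[t].$$
Here $a\otimes\nu\in L\otimes K_X$ is identified with the cochain $\eta(b)=\nu\otimes(a\wedge b)$. Formula (4.1) gives
$$\nabla_a\eta(b)-\nabla_b\eta(a)-\eta([a,b])=\mathrm{Lie}_{\rho(a)}\nu\otimes(a\wedge b).$$
So the last differential is $a\otimes\nu\mapsto t\,d(\iota_{\rho(a)}\nu)$. It induces zero on $H^2(X,-)$, since $d:H^2(\Omega^1_X)\to H^2(K_X)$ is zero.

The top hypercohomology group is therefore $H^2(K_X)[t]=\mathbb C[t]$, in degree $4$ and generated in weight zero. Define $\int$ by composing $i_*\mathcal O_{\mathcal Y}\to\ell[1]$ with the projection to this group.

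At $P_0\in\mathcal B$, the relative tangent complex is $R\Gamma(X,\mathfrak g_{P_0}\otimes\mathcal A)[1]$. The pairing comes from the Serre trace and the perfect pairing
$$\mathcal A\otimes\mathcal A\longrightarrow(\Lambda^2L^\vee\otimes\ell)[-1]=K_X[-1].$$
It is nondegenerate by Serre duality. By Theorem A(b), $\mathrm{EOM}_Q(X)$ is $(-1)$-shifted symplectic. By Theorem B, its form is pulled back from the transgressed form $\omega$ on $\mathrm{Bun}_G(Z)$.

Finally, let $\mu=0$. Then $Z$ is the split square-zero extension of $X/L$ by $\ell[1]$. So $\mathrm{Bun}_G(Z)$ is the total space of the perfect complex
$$E=R\Gamma(X/L,\mathfrak g_P\otimes\ell)[2]$$
over $\mathrm{Flat}^L_G(X)$. Rescaling $\ell$ rescales both the fibres of $E$ and $\int$. Hence $\omega$ has weight one for the fibrewise scaling.

We apply the usual Euler vector field argument. Let $e$ generate the scaling, and let $\omega_2$ be the underlying $2$-form. Cartan's formula gives $\omega\simeq d_{\rm dR}\theta$, where $\theta=\iota_e\omega_2$. The form $\theta$ is linear along the fibres, and $\iota_e\theta$ is canonically null. So $\theta$ is the pullback of the Liouville form along a linear map
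$$E\longrightarrow\mathbb L_{\mathrm{Flat}^L_G(X)}[-1].$$
Along the zero section, $\omega_2$ is the pairing of $E$ with the tangent complex of the base that this map defines. Since $\omega_2$ is nondegenerate there, the map is an equivalence. Completing along the zero section proves (c). ∎

## 5. Examples

**The Elliott–Yoo twists.** Take $L=T_X$ and
$$Q=t\lambda\,d+t^2\mu\,\partial_\varepsilon,\qquad\lambda,\mu\in\mathbb C.$$
These supercharges are volume-preserving. For proper $X$, Theorem C gives $T^*_{\rm form}[-1]\mathrm{Flat}_G^\lambda(X)$ when $\mu=0$, and $\mathrm{Flat}^\lambda_G(X)_{\rm dR}$ when $\mu\ne0$. The values $(\lambda,\mu)=(0,1)$ and $(1,0)$ recover (1.1), including the symplectic structures.

On a product of curves, one can replace $\lambda d$ by $\lambda_1d_1+\lambda_2d_2$. This gives the canonical twists of the three-parameter family in [EGW].

**Why a uniqueness theorem is needed.** For $(\lambda,\mu)=(0,1)$, the zero Higgs field gives a map $\mathcal B\times\Theta\to\mathcal N$. The three families
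$$\mathcal Z,\qquad\mathcal Z^\wedge_{\mathcal B\times\Theta},\qquad\mathcal Z^\wedge_{\mathcal N}$$
have the same completion along $\mathcal B\times B\mathbb G_m$. Their generic fibres are a point, $\mathrm{Bun}_G(X)_{\rm dR}$ and $\mathrm{Higgs}_G(X)_{\rm dR}$.

In each family, every point of the generic fibre lies on a section through $\mathcal B$ with the expected tangent complex. So the conditions on sections in [EY1] cannot distinguish them. Formula (3.1) produces the third from the common completion alone.

**Arbitrary Lie algebroids.** For every rank two Lie algebroid, the map
$$\det\rho:\ K_X\otimes\Lambda^2L\longrightarrow K_X\otimes\Lambda^2T_X=\mathcal O_X$$
is $L$-linear for the connection (4.1), because $\rho$ preserves brackets. Thus $\mu=c\det\rho$ defines a volume-preserving supercharge for every $c\in\mathbb C$. In particular, the cotangent Lie algebroid of any proper Poisson surface gives $(-1)$-shifted symplectic twists.

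**A logarithmic twist.** Let $X$ be proper, let $C\subset X$ be a smooth curve, and let $j$ be the inclusion of its complement. Take $L=T_X(-\log C)$ and $\mu=\det\rho$, which is the inclusion $\mathcal O(-C)\to\mathcal O$. Then $Z=C/(L|_C)$, and the twist is a $(-1)$-shifted symplectic thickening of the stack of logarithmic flat $G$-connections.

At the trivial connection, its tangent complex is
$$R\Gamma\big(C,\Omega^\bullet_X(\log C)|_C\big)\otimes\mathfrak g[1].$$
Analytically, $\Omega^\bullet_X(\log C)$ computes $Rj_*\mathbb C$, and $\Omega^\bullet_X(\log C)(-C)$ computes $j_!\mathbb C$. The tangent complex is therefore $C^\bullet(\partial,\mathfrak g)[1]$, where $\partial$ is the boundary of a tubular neighbourhood of $C$. This is the tangent complex of Chern–Simons theory on the $3$-manifold $\partial$.
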